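\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\va}{\vec{\alpha}}
\newcommand{\vb}{\vec{\beta}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Dirichlet-type membership of RIFs on the polydisc]{Boundary derivatives decide the Dirichlet-type membership of rational inner functions on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

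\begin{abstract}
We prove that, in every dimension and for all nonnegative exponents, a rational inner function $\varphi$ belongs to the Dirichlet-type space $\DD_{\va}(\D^d)$ exactly when $\prod_j(1+|\partial_j\varphi|)^{\alpha_j}$ is integrable on the torus. We then find all $\va\in\R^d$ for which $\DD_{\va}(\D^d)$ contains a singular rational inner function. In particular, the inner functions in the Dirichlet space of the polydisc are precisely the rational ones without singularities. This extends to all dimensions the recent bidisc results of Beslikas, Krajina and Torkinejad Ziarati.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Rational inner functions on the polydisc.}
Let $d\geq2$, let $\D^d$ be the unit polydisc and let $\T^d$ be the torus. A bounded holomorphic function on $\D^d$ is \textit{inner} if its radial limits are unimodular almost everywhere on $\T^d$. Every rational inner function (RIF) can be written as
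$$\varphi=\frac{\widetilde p}{p},\qquad \widetilde p(z)=z_1^{n_1}\cdots z_d^{n_d}\,\overline{p(1/\overline{z_1},\ldots,1/\overline{z_d})},$$
where the polynomial $p$ has no zeros in $\D^d$, $n_j\geq\deg_{z_j}p$, and $p$ and $\widetilde p$ are coprime; see \cite[Theorem 5.2.5]{Rudin}. The zeros of $p$ on $\T^d$ are the \textit{singularities} of $\varphi$, and $\varphi$ is \textit{singular} if it has any. The basic example is
$$\kappa(z_1,z_2)=\frac{2z_1z_2-z_1-z_2}{2-z_1-z_2}.$$
For $\zeta\in\T^d$, we measure the distance to the zero set of $p$ in the $j$-th coordinate direction by
$$\delta_j(\zeta)=\min\big(\{1\}\cup\{|t|:t\in\C,\ p(\zeta+te_j)=0\}\big).$$

\subsection{Dirichlet-type spaces on the polydisc.}
For $\va\in\R^d$, the space $\DD_{\va}(\D^d)$ consists of the holomorphic functions $f=\sum_ka_kz^k$ on $\D^d$ with
$$\|f\|_{\va}^2=\sum_{k\in\mathbb N_0^d}(k_1+1)^{\alpha_1}\cdots(k_d+1)^{\alpha_d}|a_k|^2<\infty;$$
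see Kaptano\u{g}lu \cite{Kap}. We abbreviate $\DD_\alpha=\DD_{(\alpha,\ldots,\alpha)}$. The Dirichlet space is $\DD=\DD_1$.

Beslikas, Krajina and Torkinejad Ziarati \cite{BKT} recently solved the membership problem for RIFs on the bidisc. As a consequence, they confirmed the conjecture, implicit in \cite{PLMS} and formulated in \cite{BS}, that $\DD(\D^2)$ contains no singular RIF. Our main result is a characterization in every dimension.

\begin{theorem}\label{Main}
Let $\varphi=\widetilde p/p$ be a RIF on $\D^d$ and let $\va\in[0,\infty)^d$. The following are equivalent.
\begin{itemize}
\item[(i)] $\varphi\in\DD_{\va}(\D^d)$.
\item[(ii)] $\prod_{j=1}^d(1+|\partial_j\varphi|)^{\alpha_j}\in L^1(\T^d)$.
\item[(iii)] $\prod_{j=1}^d\delta_j^{-\alpha_j}\in L^1(\T^d)$.
\end{itemize}
The set of such $\va$ is cut out of $[0,\infty)^d$ by finitely many strict linear inequalities with integer coefficients.
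\end{theorem}

No assumption is made on the degree of $\varphi$ or on its singular set. The restriction on $\va$ cannot be dropped: in Section \ref{Example} we give a RIF on $\D^3$ which satisfies (i) but not (ii) for $\va=(-2,0,2)$. We do not obtain a boundary criterion for negative exponents. The next theorem, however, covers all real exponents.

\begin{theorem}\label{Threshold}
Let $\va\in\R^d$. Then $\DD_{\va}(\D^d)$ contains a singular RIF if and only if $\alpha_i+\alpha_j<3/2$ for some $i\neq j$.
\end{theorem}

Thus, in every dimension, $\DD_\alpha(\D^d)$ contains a singular RIF exactly when $\alpha<3/4$. For RIFs with an isolated singularity the sharp threshold is $\frac12+\frac1{2d}$; see Proposition \ref{Local} and Remark \ref{Sharp}. For the Dirichlet space itself, even rationality need not be assumed.

\begin{corollary}\label{Inner}
An inner function belongs to $\DD(\D^d)$ if and only if it is a RIF without singularities.
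\end{corollary}

\section{Background}
\subsection{Previous results}
A singular RIF on $\D^2$ has a \textit{contact order} $K\geq2$, which records how fast the zeros of its one-variable slices approach the circle. Bickel, Pascoe and Sola \cite[Theorem 4.1]{PLMS} proved that $\partial_j\varphi\in L^s(\T^2)$ exactly when $s<1+1/K$. The following combines \cite[Corollary 2.2]{BS} with \cite[Lemma 3.1 and Proposition 3.2]{BKT}.

\begin{theorem}[\cite{BKT,BS}]\label{Bidisc}
Let $\varphi$ be a singular RIF on $\D^2$ with contact order $K$, and let $\va\in\R^2$. Then $\varphi\in\DD_{\va}(\D^2)$ if and only if $\alpha_1+\alpha_2<1+1/K$.
\end{theorem}

The key step in \cite{BKT} is that the Taylor coefficients decay exponentially unless $k_1\asymp k_2$. This fails for $d\geq3$, because $p$ can vanish at boundary points off the torus. Indeed, different partial derivatives may then have different integrability \cite{AJM}, so no single number can replace $K$.

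For general $d$, the integrability of a single partial derivative is studied in \cite{AJM,Krajina}. The closest result to Theorem \ref{Main} is the sufficient condition of Bergqvist \cite[Theorem 1]{Berg}. It states that if $\partial_j\varphi\in H^{s_j}$ with $0<s_j\leq2$, then $\varphi\in\DD_{(c_1s_1,\ldots,c_ds_d)}$ for all positive $c_j$ with sum $1$. This condition is not necessary, as Section \ref{Example} shows. In particular it gives $\varphi\in\DD_{1/d}$ for every RIF. Finally, the rationality of inner functions in a Dirichlet space of the bidisc which is larger than $\DD(\D^2)$ appears in \cite[Proposition 5.5]{BG}.

\subsection{Notation and standard tools}
We write $\HH$ for the upper half-plane, $\one=(1,\ldots,1)$, and $g^*(w)=\overline{g(\overline w)}$. Products of vectors are taken coordinatewise. For $S\subset\{1,\ldots,d\}$ we put $\alpha(S)=\sum_{j\in S}\alpha_j$, and $|\va|$ is the sum of all the $\alpha_j$. The vector $y^{S,\lambda}$ is obtained from $y$ by multiplying the coordinates in $S$ by $\lambda$. Two elementary facts will be used often.

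\begin{itemize}
\item[(H)] By Hurwitz's theorem, if an entire function has no zeros in $\HH^d$ and some variables are given real values, then the resulting function is either identically zero or zero-free on the product of the remaining half-planes. The same holds for discs and unimodular values.
\item[(R)] Let $R$ be an irreducible polynomial involving the variable $v_j$, and let $H$ be a polynomial not divisible by $R$. By elimination, for values of the other variables outside a proper algebraic set, $R$ has a root in $v_j$ and none of its roots is a root of $H$.
\end{itemize}

The next lemma is a standard application of resolution of singularities, in the manner of Atiyah \cite{Atiyah}.

\begin{lemma}\label{Open}
Let $\varphi$ be a RIF. The set of $\va\in\R^d$ satisfying \textup{(i)} is open. The set of $\va\in\R^d$ satisfying \textup{(ii)} is defined by finitely many strict linear inequalities with integer coefficients.
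\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_r$ be nonzero real-analytic functions on $\R^N$, and let $G=\{g_1>0,\ldots,g_l>0\}$ be bounded. By Hironaka's theorem \cite{Hironaka,BM}, there is a proper analytic map $\pi$ from a manifold onto a neighborhood of $\overline G$ with the following properties. It is an isomorphism off the zeros of $\prod g_i$, and in suitable local coordinates each $g_i\circ\pi$, as well as the Jacobian of $\pi$, is a monomial times a nonvanishing function. Cover $\pi^{-1}(\overline G)$ by finitely many such coordinate cubes. In each of them, $\pi^{-1}(G)$ is a union of orthants up to a null set. Hence the convergence of $\int_G\prod|g_i|^{t_i}$ is equivalent to finitely many strict linear inequalities in $t$ with integer coefficients.

This applies to (ii), because on the torus $|\partial_j\varphi|=n_j-2\re(z_j\partial_jp/p)$ is a quotient of real trigonometric polynomials. It also applies to (i). Indeed, if $m$ is a positive integer with $2m>\max_j\alpha_j$, then $\|\varphi\|_{\va}^2$ is comparable to
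$$\int_{\D^d}\big|\partial_1^m\cdots\partial_d^m(z_1^m\cdots z_d^m\varphi)\big|^2\prod_j(1-|z_j|^2)^{2m-1-\alpha_j}\,dV.\qedhere$$
\end{proof}

\section{Distance to the zero set and norm estimates}

Multiplying $\varphi$ by $z_1\cdots z_d$ changes neither $p$ nor condition (i), and it adds $1$ to each $|\partial_j\varphi|$ on $\T^d$. We make this replacement from now until the end of Section \ref{ProofSection}. Thus $n_j>\deg_{z_j}p$ and $|\varphi(z)|\leq|z_1\cdots z_d|$. For $w=x+iy$ put
$$P(w)=e^{-in\cdot w/2}p(e^{iw_1},\ldots,e^{iw_d}),\qquad \Phi(w)=\varphi(e^{iw_1},\ldots,e^{iw_d})=\frac{P^*(w)}{P(w)},$$
$$\Theta_j=2\,\partial_{y_j}\log|P|=-2\im\frac{\partial_jP}{P},\qquad A_j=y_j\Theta_j,\qquad A=\min_jA_j,$$
$$\rho_j(w)=\min\big(\{1\}\cup\{|t|:P(w+te_j)=0\}\big).$$

Let $w\in\overline{\HH}^d$ with $P(w)\neq0$. As a polynomial in $z_j=e^{iw_j}$, $p$ is a constant multiple of $\prod_{l=1}^N(1-\overline{a_l}z_j)$, with $N<n_j$ and $0<|a_l|\leq1$. Periodizing the Poisson kernel of $\HH$ gives
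\begin{equation}\label{Poisson}
\Theta_j(w)=n_j-N+\sum_{l=1}^N\frac{1-|a_lz_j|^2}{|1-\overline{a_l}z_j|^2}=n_j-N+\sum_b\frac{2\im(w_j-b)}{|w_j-b|^2},
\end{equation}
where $b$ runs over all zeros of $P$ in the $j$-th variable. In particular $1\leq\Theta_j\lesssim1/\rho_j$. For $y_j>0$, the mean of $\Theta_j$ over a period in $x_j$ equals $n_j$. On $\HH^d$ we also obtain
\begin{equation}\label{Root}
A_j(w)\geq\frac{2y_j^2}{|t|^2}\quad\text{whenever }P(w+te_j)=0,
\end{equation}
and therefore
\begin{equation}\label{Compare}
(y_j/\rho_j)^2\leq A_j\lesssim y_j/\rho_j\leq1\quad\text{if }y_j\leq1.
\end{equation}
On $\R^d$ we have $\Theta_j=|\partial_j\Phi|$ and $\rho_j\asymp\delta_j$. So condition (ii) for the original function says that $\prod\Theta_j^{\alpha_j}$ is integrable over a period, and (iii) says the same of $\prod\rho_j^{-\alpha_j}$. In particular, (iii) implies (ii).

Each $\Theta_j$ is positive and pluriharmonic on $\HH^d$. Let $\Delta(w,w')$ be the maximum of the $d$ hyperbolic distances between the coordinates, for the metric $|dw_j|/y_j$. Harnack's inequality on an analytic disc through $w$ and $w'$ gives $\Theta_j(w)\leq e^{\Delta(w,w')}\Theta_j(w')$. Hence
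\begin{equation}\label{Harnack}
A_j(w)\leq e^{2\Delta(w,w')}A_j(w'),\qquad A_j(x+iy^{S,\lambda})\geq A_j(x+iy)\quad(j\in S,\ \lambda\geq1).
\end{equation}

Let $X=(\R/2\pi\mathbb Z)^d+i(0,1]^d$, with the measure $d\mu=dx\,dy/(y_1\cdots y_d)$. Put $c_0=8^{-d-1}$ and, for $\va\in(0,\infty)^d$,
$$E=\{w\in X:A(w)\geq c_0\},\qquad U(\va)=\int_Ey^{-\va}\,d\mu,\qquad\text{where }y^{-\va}=\prod_jy_j^{-\alpha_j}.$$
By \eqref{Compare}, at a point of $E$ we have $\rho_j\asymp y_j$ in all directions at once. We shall compare each condition of Theorem \ref{Main} with the finiteness of $U$. The first step is to reach $E$ from an arbitrary point.

\begin{lemma}\label{Lift}
For every $w=x+iy\in X$ there is $y'$ with $y_j\leq y_j'\leq\min(1,2\rho_j(w))$ such that $x+iy''\in E$ whenever $y_j'/2\leq y_j''\leq y_j'$ for all $j$.
\end{lemma}

\begin{proof}
Put $t_j=\log y_j$, so that $A_j=2\partial_{t_j}\log|P|$. For $k\neq j$, Harnack's inequality in the variable $w_k$ gives
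$$|\partial_{t_j}A_k|=|\partial_{t_k}A_j|\leq A_j.$$
Each term $a=2y_j\im(w_j-b)/|w_j-b|^2$ of $A_j$ in \eqref{Poisson} satisfies $\partial_{t_j}\log a\geq1-a$, by direct differentiation. Hence $\partial_{t_j}A_j\geq A_j-A_j^2$.

For $j=1,\ldots,d$ in turn, if $A_j<8^{-j}$, increase $y_j$ until $A_j=8^{-j}$. This happens before $y_j$ exceeds $1$, since $A_j\geq y_j$. During this step $\partial_{t_j}A_j\geq A_j/2$, so $\int A_j\,dt_j\leq2\cdot8^{-j}$. Thus every other $A_k$ changes by at most $2\cdot8^{-j}$, and $\log|P|$ grows by at most $8^{-j}$. At the final point $x+iy'$ we therefore have $A_k\geq\frac578^{-k}\geq4c_0$ for all $k$, and $|P(x+iy')|\leq2|P(w)|$. The assertion about $y''$ follows from \eqref{Harnack}.

Since $|P|$ increases in each $y_k$, we also have $|P(w+i(y_j'-y_j)e_j)|\leq2|P(w)|$. Integrating \eqref{Poisson} along this vertical segment gives $y_j'\leq|x_j+iy_j'-b|\leq2|w_j-b|$ for every zero $b$. Hence $y_j'\leq2\rho_j(w)$.
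\end{proof}

\begin{lemma}\label{Levels}
Let $\va,\vb\in(0,\infty)^d$ and $\Lambda>0$, and put $\omega(y)=\min(y^{-\va},\Lambda y^{-\vb})$ and $M=1+\max(|\va|,|\vb|)$. Then, with a constant independent of $\Lambda$ and $\eta$,
$$\int_{\{w\in X:A(w)\geq\eta\}}\omega\,d\mu\lesssim\eta^{-M}\int_E\omega\,d\mu,\qquad0<\eta\leq1.$$
\end{lemma}

\begin{proof}
If $A(x+iy)\geq\eta$, then $\rho_j\lesssim y_j/\eta$ by \eqref{Compare}. Let $B(y)=\prod_j[y_j/2,Cy_j/\eta]$ with $C$ large. Lemma \ref{Lift} gives
$$\omega(y)\lesssim\eta^{1-M}\int_{B(y)}1_E(x+iy'')\,\omega(y'')\,\frac{dy''}{y_1''\cdots y_d''}.$$
Integrate this with respect to $\mu$. Exchanging the order of integration costs a factor $\log^d(2C/\eta)\lesssim1/\eta$.
\end{proof}

Write $\mathcal R^m=\prod_jy_j^m\partial_j^m$. Only coefficients with all $k_j\geq1$ occur in $\varphi$, so Parseval's formula gives
\begin{equation}\label{Parseval}
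\|\varphi\|_{\va}^2\asymp\int_X|\mathcal R^m\Phi|^2\,y^{-\va}\,d\mu\qquad\text{if }2m>\max_j\alpha_j.
\end{equation}

\begin{proposition}\label{Sufficient}
If $\va\in(0,\infty)^d$ and $U(\va)<\infty$, then \textup{(i)} and \textup{(iii)} hold.
\end{proposition}

\begin{proof}
Let $x\in\R^d$ with $P(x)\neq0$. By Hurwitz's theorem, $\rho_j(x+it\one)\leq2\rho_j(x)$ for small $t>0$. Applying Lemma \ref{Lift} at this point gives
$$\prod_j\rho_j(x)^{-\alpha_j}\lesssim\int1_E(x+iy)\,y^{-\va}\,\frac{dy}{y_1\cdots y_d},$$
and (iii) follows.

For (i), we first claim that $|\partial_j^m\Phi|\lesssim\rho_j^{-m}$ at points of $\HH^d$ with $y_j\leq1$. Regard $p$ and $\widetilde p$ as polynomials in the $j$-th variable. On a disc $D$ of radius $c\rho_j$ about $z_j=e^{iw_j}$, with $c$ small, we have $|p|\asymp|p(z_j)|$. Also $|\widetilde p|\leq|p|$ on $D\cap\D$, and this set contains a disc of half the radius of $D$. Since the degree of $\widetilde p$ is bounded, $|\widetilde p|\lesssim|p(z_j)|$ on all of $D$. Thus $\varphi$ is bounded on $D$, and Cauchy's inequalities give the claim.

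Now let $w\in X$, and let $w'$ satisfy $w_j'=w_j$ and $|w_k'-w_k|\leq y_k/2$ for $k\neq j$. The claim, \eqref{Compare} and \eqref{Harnack} give $y_j^m|\partial_j^m\Phi(w')|\lesssim A_j(w)^{m/2}$. Cauchy's inequalities in the other variables then give $|\mathcal R^m\Phi(w)|^2\lesssim A_j(w)^m$ for each $j$. Choose $m>M=1+|\va|$. By \eqref{Parseval} and Lemma \ref{Levels},
$$\|\varphi\|_{\va}^2\lesssim\int_XA^my^{-\va}\,d\mu\lesssim\sum_{k\geq0}2^{-km}2^{kM}U(\va)<\infty.\qedhere$$
\end{proof}

\section{Rescaling near the boundary}

The converse is harder. Near a point of $E$, the zeros of $P$ may almost cancel with those of $P^*$, and then $\Phi$ is almost constant in some direction. We show that such points can be traded for points which contribute more to $U$. The following lemma handles the case without cancellation.

\begin{lemma}\label{Mixed}
Let $q$ be a polynomial without zeros in $\HH^r$, and suppose that $f=q^*/q$ depends on each of the $r$ variables. Then $\partial_1\cdots\partial_rf\not\equiv0$.
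\end{lemma}

\begin{proof}
After cancellation, which changes $f$ only by a constant factor, $q$ and $q^*$ are coprime. Choose a minimal family $R_1,\ldots,R_l$ of irreducible factors of $q$ which together involve all the variables. By minimality, each $R_i$ involves a variable $u_{j_i}$ that occurs in no other member of the family.

Give the remaining variables generic real values. Then $q$ does not vanish identically, and each $R_i$ becomes a polynomial in $u_{j_i}$ alone. By (R), it has a root $a_{j_i}$ at which $R_i^*\neq0$, and at which $\partial_kR_i\neq0$ for every variable $u_k$ occurring in $R_i$. The first condition shows that this root is not real, so by (H) it lies in the lower half-plane. Let $a\in\C^r$ be the resulting point. By (H) again, $q^*(a)\neq0$.

For a nonzero polynomial $G$ and $S\subset\{1,\ldots,r\}$, let $o_S(G)$ be the least value of $\sum_{k\notin S}\gamma_k$ over the monomials $v^\gamma$ of $G(a+v)$. This quantity is additive under products, and $o_S\leq o_\varnothing$. If $R_i$ involves a variable in $S$, then $o_S(R_i)=0$ while $o_\varnothing(R_i)=1$. Hence $o_S(q)<o_\varnothing(q)$ for all $S\neq\varnothing$. For generic $b,c\in\C^r$, consider
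$$\sum_S(-1)^{|S|}f\Big(a+\sum_{k\in S}b_ke_k+t\sum_{k\notin S}c_ke_k\Big).$$
At $t=0$, the term $S=\varnothing$ has a pole of order exactly $o_\varnothing(q)$, and every other term has pole order at most $o_S(q)$. So the sum is not identically zero. It would be if $\partial_1\cdots\partial_rf\equiv0$, since it is a mixed difference of $f$.
\end{proof}

Fix an integer $m\geq1$. For $L\geq1$, let $\mathcal C_L$ be the set of $w=x+iy\in X$ such that
$$\int_{[-1,1]^d}|\mathcal R^m\Phi(w+y\xi)|^2\,d\xi\geq\frac1L$$
and
$$\Big|\Big\{\xi\in[-1,1]^d:\frac1L\leq y_j\Theta_j(x+y\xi)\leq L\text{ for all }j\Big\}\Big|\geq1.$$
These sets increase with $L$.

\begin{lemma}\label{Core}
If $\va\in(0,\infty)^d$ satisfies \textup{(i)} or \textup{(ii)}, and $2m>\max_j\alpha_j$, then $\int_{\mathcal C_L}y^{-\va}d\mu<\infty$ for every $L$.
\end{lemma}

\begin{proof}
Integrate the two defining inequalities against $y^{-\va}d\mu$ and translate $x$ by $y\xi$. By \eqref{Parseval}, the first bounds the integral by a multiple of $\|\varphi\|_{\va}^2$. The second bounds it by a multiple of
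$$\int\prod_j\bigg(\int_{1/(L\Theta_j(x))}^{L/\Theta_j(x)}y_j^{-\alpha_j}\frac{dy_j}{y_j}\bigg)dx\lesssim\int\prod_j\Theta_j(x)^{\alpha_j}\,dx.\qedhere$$
\end{proof}

Now fix $\varepsilon>0$ and $\va\in(0,\infty)^d$ with $\alpha(S)\neq1$ for all $S$. For $S\neq\varnothing$ and $\lambda\geq2$, we define a set $E_{S,\lambda}\subset E$ as follows.
\begin{itemize}
\item If $\alpha(S)<1$, it consists of the $w\in E$ with $x+iy^{S,\lambda}\in X$ and $A(x+iy^{S,\lambda})\geq\lambda^{-\varepsilon}$.
\item If $\alpha(S)>1$, it consists of the $w\in E$ with
$$\big|\{\xi\in[-\lambda^\varepsilon,\lambda^\varepsilon]^d:A(x+y\xi+iy^{S,1/\lambda})\geq\lambda^{-\varepsilon}\}\big|\geq\lambda^{-1-\varepsilon}.$$
\end{itemize}

\begin{proposition}\label{Cover}
For every integer $k_0\geq1$ there is $L$ such that
$$E\subset\mathcal C_L\cup\bigcup_{S\neq\varnothing}\bigcup_{k\geq k_0}E_{S,2^k}.$$
\end{proposition}

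\begin{proof}
Otherwise there are points $w^\nu=x^\nu+iy^\nu\in E\setminus\mathcal C_\nu$ which lie in none of the sets $E_{S,2^k}$, $k\geq k_0$. We pass to subsequences freely, and assume that $y^\nu\to s\in[0,1]^d$.

\smallskip
\noindent\textit{The limit.} We can write
$$q_\nu(u):=\frac{P(x^\nu+y^\nu u)}{P(w^\nu)}=e^{-in\cdot(y^\nu u)/2}Q_\nu(v^\nu(u)),\qquad v_j^\nu(u)=\frac{e^{iy_j^\nu u_j}-1}{iy_j^\nu},$$
where $Q_\nu$ is a polynomial of multidegree at most $n$. It has no zeros in the polydisc of radius $1/2$ about $v^\nu(i\one)$, and its modulus at the center is at most $1$. Restricting to lines through the center shows that $|Q_\nu|\leq2^{n_1+\cdots+n_d}$ on this polydisc. So we may assume that, locally uniformly on $\C^d$,
$$q_\nu(u)\to q(u)=e^{-in\cdot(su)/2}Q(v(u)).$$
Here $Q$ is a polynomial, $v_j=u_j$ if $s_j=0$, and $v_j=(e^{is_ju_j}-1)/(is_j)$ otherwise. Since $q(i\one)=1$, the function $q$ has no zeros in $\HH^d$.

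Locally uniformly off the zeros of $q$, we have $\Phi(x^\nu+y^\nu u)\to f(u)$, where $f$ is a unimodular constant times $q^*/q$. Moreover, $|f(u)|\leq e^{-s\cdot\im u}$ on $\HH^d$. Locally uniformly on $\HH^d$,
$$A_j(x^\nu+y^\nu u)\to B_j(u):=-2\im u_j\,\im\frac{\partial_jq}{q}(u).$$
The functions $B_j$ satisfy \eqref{Harnack}. By $\Theta_j\geq1$, \eqref{Root} and Hurwitz's theorem, they also satisfy
\begin{equation}\label{LimitRoot}
B_j(u)\geq s_j\im u_j,\qquad B_j(u)\geq\frac{2(\im u_j)^2}{|t|^2}\quad\text{whenever }q(u+te_j)=0.
\end{equation}
Since $B_j(i\one)\geq c_0$, the polynomial $Q$ involves $v_j$ whenever $s_j=0$.

Let $T=\{j:\partial_jf\equiv0\}$. The decay of $f$ shows that $s_j=0$ for $j\in T$. For an irreducible factor $R$ of $Q$, let $S(R)$ be the set of indices of the variables that it involves.

\smallskip
\noindent\textit{Case 1: $T=\varnothing$.} Let $J=\{j:s_j=0\}$. Give the variables outside $J$ generic real values. By (H) and Lemma \ref{Mixed}, we get $(\prod_{j\in J}\partial_j)f\not\equiv0$; this is trivial if $J$ is empty. By Cauchy's inequalities, a derivative $\partial^\gamma f$ tends to $0$ as $\im u_j\to\infty$, provided that $\gamma_j\geq1$ or $s_j>0$. So if such a derivative is not identically zero, neither is $\partial_j\partial^\gamma f$. It follows that $\partial_1^m\cdots\partial_d^mf\not\equiv0$, and hence
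$$\int_{[-1,1]^d}|\partial_1^m\cdots\partial_d^mf(\xi+i\one)|^2\,d\xi>0.$$
Furthermore, there is a compact subset of $[-1,1]^d$ of measure at least $1$ on which $q$ and all the $\partial_jf$ are nonzero. On this set, $y_j^\nu\Theta_j(x^\nu+y^\nu\xi)\to|\partial_jf(\xi)|$ uniformly. Thus $w^\nu\in\mathcal C_L$ for some fixed $L$ and all large $\nu$, a contradiction.

\smallskip
\noindent\textit{Case 2: some irreducible factor $R$ has $S(R)\cap T\neq\varnothing$ and $\alpha(S(R))>1$.} Choose such a factor with $S=S(R)$ maximal under inclusion, and fix $j\in S\cap T$.

For each $k\notin S$ with $s_k=0$, choose an irreducible factor $R_k$ of $Q$ involving $v_k$, and let $H_k$ be its leading coefficient in $v_k$. Maximality gives $S\not\subset S(R_k)$, so $R$ does not divide $H_k$. Therefore $R$ does not divide
$$H=\prod_kH_k\cdot\prod_{k\in S}\partial_kR.$$

Write $\xi=(\xi_j,\xi')$. For generic real $\xi'$, the function $q(\cdot,\xi')$ is a nonzero polynomial without zeros in $\HH$, by (H). Since $j\in T$, it is proportional to $q^*(\cdot,\xi')$, so all its zeros are real. By (R), we find $\xi^0\in\R^d$ with $R(v(\xi^0))=0$ and $H(v(\xi^0))\neq0$. Near $\xi^0$, the zero set of $R\circ v$ is a graph $u_j=g(u')$, where $g$ is analytic and is real at real points.

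Fix a small $r>0$. For large $\lambda$, let
$$\Xi_\lambda=\{\xi\in\R^d:|\xi'-(\xi^0)'|\leq r,\ |\xi_j-g(\xi')|\leq1/\lambda\}.$$
These sets are uniformly bounded, and $|\Xi_\lambda|\gtrsim1/\lambda$. Given $\xi\in\Xi_\lambda$, put $u_k=\xi_k+i/\lambda$ for $k\in S$ and $u_k=\xi_k+ir$ for $k\notin S$. As $R$ involves only the variables in $S$, we have $|R(v(u))|\lesssim1/\lambda$.

For $k\in S$, the derivative $\partial_k(R\circ v)$ does not vanish at $\xi^0$, so $q(u+te_k)=0$ for some $|t|\lesssim1/\lambda$. For $k\notin S$ with $s_k=0$, the coefficient $H_k\circ v$ does not vanish at $\xi^0$, so $q(u+te_k)=0$ for some $|t|\lesssim1$. The remaining indices have $s_k>0$. In all three cases, \eqref{LimitRoot} gives $B_k(u)\gtrsim1$. By \eqref{Harnack}, there is $c>0$ independent of $\lambda$ with
$$\min_kB_k(\xi+i\one^{S,1/\lambda})\geq c,\qquad\xi\in\Xi_\lambda.$$
Fix $\lambda$ to be a sufficiently large power of $2$. Then $w^\nu\in E_{S,\lambda}$ for all large $\nu$, a contradiction.

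\smallskip
\noindent\textit{Case 3: $T\neq\varnothing$, and $\alpha(S(R))<1$ whenever $S(R)$ meets $T$.} For $k\in T$, let $\mathcal F_k$ be the nonempty set of irreducible factors of $Q$ involving $v_k$. Choose $j\in T$ with $\mathcal F_j$ minimal under inclusion, and put
$$S=\{k\in T:\mathcal F_k=\mathcal F_j\}.$$
Then $S\subset S(R)$ for $R\in\mathcal F_j$, so $\alpha(S)<1$. We claim that $B_k(i\one^{S,\lambda})\gtrsim1$ for all $k$, uniformly in $\lambda\geq1$. For $k\in S$ this follows from \eqref{Harnack}, and for $s_k>0$ it follows from \eqref{LimitRoot}.

For each remaining $k$, it is enough to find $u^0\in\HH^d$ and $t\in\C$ such that $q(u+te_k)=0$ for every $u\in\HH^d$ which agrees with $u^0$ outside $S$. The claim then follows from \eqref{LimitRoot} and \eqref{Harnack}.

If $k\in T\setminus S$, minimality gives a factor in $\mathcal F_k\setminus\mathcal F_j$. This factor involves no variable in $S$, and for generic $u^0$ it has a root in the $k$-th variable. This root provides $t$.

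If $k\notin T$ and $s_k=0$, choose $u^0$ with $\partial_kf(u^0)\neq0$. Then $t\mapsto f(u^0+te_k)$ is rational, nonconstant and bounded on a half-plane, so it has a finite pole $t$. Since $f$ does not depend on the variables in $S$, this pole has the required property.

This proves the claim. Since $s_k=0$ for $k\in S$, we conclude that $w^\nu\in E_{S,\lambda}$ for a fixed large power $\lambda$ of $2$ and all large $\nu$. This is again a contradiction.
\end{proof}

\section{Proof of the main result}\label{ProofSection}

The covering above allows us to propagate the finiteness of $U$, as long as no hyperplane $\alpha(S)=1$ is crossed.

\begin{proposition}\label{Absorb}
Let $\va,\vb\in(0,\infty)^d$ satisfy $(\alpha(S)-1)(\beta(S)-1)>0$ for all $S\neq\varnothing$. If $U(\vb)<\infty$ and $\va$ satisfies \textup{(i)} or \textup{(ii)}, then $U(\va)<\infty$.
\end{proposition}

\begin{proof}
Let $\omega$ and $M$ be as in Lemma \ref{Levels}, and put $W=\int_E\omega\,d\mu$. Then $W\leq\Lambda U(\vb)<\infty$. Let $\sigma>0$ be the least of the numbers $|\alpha(S)-1|$ and $|\beta(S)-1|$. Fix $m$ with $2m>\max_j\alpha_j$, and take $\varepsilon=\sigma/(2(M+d+1))$. We claim that
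\begin{equation}\label{Gain}
\int_{E_{S,\lambda}}\omega\,d\mu\lesssim\lambda^{-\sigma/2}W,
\end{equation}
with a constant independent of $\lambda$ and $\Lambda$.

Suppose first that $\alpha(S)<1$, so that $\omega(y)\leq\lambda^{1-\sigma}\omega(y^{S,\lambda})$. Pick $j\in S$, and fix $y$ and all coordinates of $x$ except $x_j$. Since $A_j$ has mean $n_jy_j$, the set of $x_j$ with $x+iy\in E$ has measure $\lesssim y_j$. If one of these points lies in $E_{S,\lambda}$, then \eqref{Harnack} gives $A(x+iy^{S,\lambda})\geq\lambda^{-\varepsilon}/e$ on an interval of $x_j$ of length $\lambda y_j$. Hence
$$|\{x:x+iy\in E_{S,\lambda}\}|\lesssim\lambda^{-1}|\{x:A(x+iy^{S,\lambda})\geq\lambda^{-\varepsilon}/e\}|.$$
Integrating in $y$ and using Lemma \ref{Levels}, we bound the left side of \eqref{Gain} by a multiple of $\lambda^{-\sigma+M\varepsilon}W$.

Suppose next that $\alpha(S)>1$, so that $\omega(y)\leq\lambda^{-1-\sigma}\omega(y^{S,1/\lambda})$. Integrating the defining inequality of $E_{S,\lambda}$ in $x$ gives
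$$|\{x:x+iy\in E_{S,\lambda}\}|\leq\lambda^{1+\varepsilon}(2\lambda^\varepsilon)^d\,|\{x:A(x+iy^{S,1/\lambda})\geq\lambda^{-\varepsilon}\}|.$$
This time Lemma \ref{Levels} gives the bound $\lambda^{-\sigma+(M+d+1)\varepsilon}W$. This proves \eqref{Gain}.

Choose $k_0$, independently of $\Lambda$, so that the integrals over the sets $E_{S,2^k}$ with $k\geq k_0$ add up to at most $W/2$. Proposition \ref{Cover} provides $L$, also independent of $\Lambda$, with
$$W\leq\frac W2+\int_{\mathcal C_L}y^{-\va}\,d\mu.$$
Since $W$ is finite, $W\leq2\int_{\mathcal C_L}y^{-\va}d\mu$, and the right side is finite by Lemma \ref{Core}. Let $\Lambda\to\infty$.
\end{proof}

To cross the hyperplanes we need a little initial room. This is where the coprimality of $p$ and $\widetilde p$ is used.

\begin{lemma}\label{Start}
There is $\mathfrak p>1$ such that $U(\vb)<\infty$ for all $\vb\in(0,\infty)^d$ with $|\vb|<\mathfrak p$.
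\end{lemma}

\begin{proof}
For almost all unimodular values of the other variables, $p$ and $\widetilde p$ have no common zero in $z_j$. Then $p$ has no zero on the circle, so all $|a_l|<1$ in \eqref{Poisson}. Hence the boundary function $\Theta_j$ has mean $n_j$. By Lemma \ref{Open}, it belongs to $L^{\mathfrak p}$ for some $\mathfrak p>1$, which we may take to be the same for all $j$.

The positive functions $\Theta_j(\cdot+it\one)$ have mean $n_j$ too, and converge almost everywhere to $\Theta_j$ as $t\to0$. They therefore converge in $L^1$. So $\Theta_j$ is the Poisson integral of its boundary values, and $\int\Theta_j(x+iy)^{\mathfrak p}dx\lesssim1$ for all $y$. By Chebyshev's inequality,
$$|\{x:x+iy\in E\}|\lesssim\min_jy_j^{\mathfrak p}\leq\prod_jy_j^{\mathfrak p\beta_j/|\vb|},$$
and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We know that (iii) implies (ii). It remains to show that (i) or (ii) implies both (i) and (iii). Each condition is preserved when the exponents decrease. By Lemma \ref{Open}, we may therefore increase $\va$ slightly. So we may assume that all $\alpha_j>0$ and that the numbers $\alpha(S)$ are distinct and different from $1$. By Proposition \ref{Sufficient}, it suffices to show that $\va$ lies in
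$$\Omega=\{\vb\in(0,\infty)^d:U(\vb)<\infty\}.$$
This set is convex by H\"older's inequality.

The numbers $1/\alpha(S)$ that lie in $(0,1)$ divide $(0,1]$ into finitely many intervals. We show by induction that $t\va\in\Omega$ on each of them. On the first one $t|\va|<1$, and Lemma \ref{Start} applies.

Suppose that $t\va\in\Omega$ for all $t<t_0$, where $t_0=1/\alpha(S)<1$. By Lemma \ref{Start}, there is $\vec\gamma\in\Omega$ with $\gamma(S)>1$. For $0<h<1$ and $t<t_0$, the point
$$\vb=(1-h)t\va+h\vec\gamma$$
belongs to $\Omega$. Fix $h$ small, and then take $t$ close to $t_0$. Then $\beta(S)>1$, while for every $S'\neq S$ the number $\beta(S')-1$ has the same sign as $t_0\alpha(S')-1$. Consequently, Proposition \ref{Absorb} applies to the pair $t'\va,\vb$ for every $t'$ in the next interval. This completes the induction, and $\va\in\Omega$.

The last assertion of the theorem follows from Lemma \ref{Open}.
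\end{proof}

\section{Sharp thresholds for singular functions}

The following lemma uses the sign argument behind the Puiseux factorization of stable polynomials in \cite{BKPS}.

\begin{lemma}\label{Puiseux}
Let $g(t,r)\not\equiv0$ be holomorphic near the origin of $\C^2$, and suppose that its lowest order homogeneous part vanishes at $(0,1)$.
\begin{itemize}
\item[(a)] If $g\neq0$ near the origin whenever $t\in\HH$ and $r\in\R\setminus\{0\}$, then $g(\cdot,r)$ has a zero of size $O(r^2)$ as $r\to0^+$.
\item[(b)] If $g\neq0$ on $\HH^2$ near the origin, then $g(0,r)\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
The curve $g=0$ has a branch tangent to the line $t=0$. If the branch is this line, both conclusions hold. Otherwise it has a parametrization $r=\tau^N$, $t=c\tau^{N'}+\cdots$, with $c\neq0$ and $N'>N$.

In case (a), letting $\tau\to0$ along the rays on which $\tau^N$ is real gives $\im(ce^{i\pi lN'/N})\leq0$ for all $l\in\mathbb Z$. A group of at least three roots of unity is not contained in a closed half-plane through the origin. So $N'/N$ is an integer, and $N'\geq2N$.

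In case (b), as $\arg\tau$ runs over $(0,\pi/N)$, the argument of $c\tau^{N'}$ covers an interval of length greater than $\pi$. The branch then enters $\HH^2$, which is impossible.
\end{proof}

\begin{proposition}\label{Local}
Let $\tau\in\T^d$ be a singularity of $\varphi=\widetilde p/p$. Let $S$ be a minimal set such that $p$ vanishes identically on $\{z:z_j=\tau_j\text{ for }j\in S\}$. Then $|S|\geq2$, and $\varphi\notin\DD_{\va}(\D^d)$ whenever $\va\in[0,\infty)^d$ and $\alpha(S)\geq(|S|+1)/2$.
\end{proposition}

\begin{proof}
If $S=\{j\}$, then $z_j-\tau_j$ divides both $p$ and $\widetilde p$. So $\ell=|S|\geq2$.

We may assume that $\tau=\one$. Give the variables of $P$ outside $S$ generic real values, and call the resulting function $h$. It has no zeros in $\HH^S$ and vanishes at the origin. For $S'\subsetneq S$, it does not vanish identically on $\{w_k=0:k\in S'\}$. By Theorem \ref{Main} and Tonelli's theorem, it suffices to show that $\prod_{k\in S}\rho_k^{-\alpha_k}$ is not integrable near the origin of $\R^S$.

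Let $h_0$ be the lowest order homogeneous part of $h$. By Hurwitz's theorem it has no zeros in $\HH^S$. Let $R$ be an irreducible factor of $h_0$, and suppose that it involves only the variables in some $S'\subsetneq S$. Define $g(t,r)$ by setting these variables equal to $t$ in $h$, and the others equal to $r$. Its lowest order part is the corresponding restriction of $h_0$, which is nonzero at $(i,i)$ and zero at $(0,1)$. Lemma \ref{Puiseux}(b) gives $g(0,r)\equiv0$. By (H), $h$ then vanishes identically on $\{w_k=0:k\in S'\}$, a contradiction. So $R$ involves all the variables in $S$.

Fix distinct $j,l\in S$. Being homogeneous, $R$ has no zeros in $\HH^S$ or in $-\HH^S$. By (H), its roots in $w_j$ are real for generic real values of the other variables. Moreover, $R$ does not divide the leading coefficient of $h_0$ in any variable. By (R) and homogeneity, we find a real zero $\xi^0$ of $R$ with $\xi_l^0=1$, at which $\partial_jR$ and all these leading coefficients are nonzero. The real zeros $\xi$ of $R$ near $\xi^0$ with $\xi_l=1$ form a graph $\xi_j=\gamma(\xi'')$ over the remaining $\ell-2$ coordinates. For such $\xi$, for $0<\eta<1$ and for small $r>0$, put
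$$x=r\xi+r^2\eta e_j.$$
The map $(r,\xi'',\eta)\mapsto x$ is injective, and its Jacobian has modulus $r^\ell$.

Fix $\xi$, $\eta$ and $k\in S$, and let $g(t,r)=h(r\xi+r^2\eta e_j+te_k)$. Its lowest order part is $h_0(r\xi+te_k)$, which is not identically zero and vanishes at $(0,1)$. For small real $r\neq0$, the function $g(\cdot,r)$ is not identically zero, so by (H) it has no zeros in $\HH$. Lemma \ref{Puiseux}(a) gives $\rho_k(x)\leq C(\xi,\eta)r^2$ for small $r>0$. So for every $(\xi'',\eta)$, the integral in $r$ dominates a positive multiple of
$$\int_0^{r_0}r^{\ell-2\alpha(S)}\,dr=\infty$$
for some $r_0>0$. Tonelli's theorem finishes the proof.
\end{proof}

\begin{remark}\label{Sharp}\normalfont
The bound is sharp for every $S$ with $|S|\geq2$. Take $p=|S|-\sum_{j\in S}z_j$. Then $\delta_j=1$ for $j\notin S$, while for $j\in S$ and $x\in[-\pi,\pi]^d$,
$$\delta_j\asymp|p|\asymp\Big|\sum_{k\in S}x_k\Big|+\sum_{k\in S}x_k^2.$$
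So (iii) holds exactly when $\alpha(S)<(|S|+1)/2$. For $S=\{1,\ldots,d\}$, the isotropic threshold is $\frac12+\frac1{2d}$. This shows that the range of membership found in \cite[Example 1]{Berg} is optimal. At an isolated singularity, the set $S$ in Proposition \ref{Local} must be $\{1,\ldots,d\}$, so no RIF with such a singularity does better.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Threshold}]
If $\alpha_i+\alpha_j<3/2$ with $i\neq j$, then $\kappa(z_i,z_j)\in\DD_{\va}$ by Theorem \ref{Bidisc}, since $\kappa$ has contact order $2$.

Conversely, suppose that all such sums are at least $3/2$, and that a singular RIF $\varphi$ lies in $\DD_{\va}$. If $\va\in[0,\infty)^d$, averaging over pairs gives
$$\alpha(S)\geq\frac34|S|\geq\frac{|S|+1}2\qquad\text{for }|S|\geq2.$$
This contradicts Proposition \ref{Local}.

If, say, $\alpha_1<0$, we use the coefficient argument of \cite[Section 3]{BKT}. By (H) and coprimality, $p$ has no zeros in $\overline\D\times\D^{d-1}$. By compactness and Cauchy's inequalities, the coefficients of $\varphi$ satisfy $|a_k|\lesssim R^{-k_1}2^{k_2+\cdots+k_d}$ for some $R>1$. Put $\Pi=\prod_{j\geq2}(k_j+1)$, and let $c$ be large. On the set $\{k_1+1>c\Pi\}$ we have $|a_k|\lesssim R^{-k_1/2}$, so these coefficients are square summable against every polynomial weight. Off this set, $(k_1+1)^{\alpha_1}\gtrsim\Pi^{\alpha_1}$. Hence
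$$\varphi\in\DD_{(0,\,\alpha_1+\alpha_2,\,\ldots,\,\alpha_1+\alpha_d)}.$$
These exponents are nonnegative, and any two of them add up to at least $3/2$. We have just excluded this case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Inner}]
By (H), a RIF without singularities is holomorphic near $\overline{\D}^d$, so it belongs to $\DD$.

Conversely, let $\varphi=\sum a_kz^k\in\DD$ be inner. Then $\sum(1+k_1+\cdots+k_d)|a_k|^2<\infty$. So for almost every $\zeta\in\T^d$, the slice $\lambda\mapsto\varphi(\lambda\zeta)$ is an inner function in the Dirichlet space of the disc. Such a function is a finite Blaschke product \cite[Corollary 7.6.10]{Primer}. A holomorphic function on $\D^d$ whose slices are rational of a fixed degree for all $\zeta$ in a set of positive measure is itself rational \cite[Theorem 5.2.2]{Rudin}. Thus $\varphi$ is a RIF, and by Theorem \ref{Threshold} it has no singularities.
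\end{proof}

\section{An example}\label{Example}

Consider the RIF
$$\varphi(z)=\chi\big(z_1\kappa(z_2,z_3),z_2\big),\qquad\chi(u,z_2)=\frac{2uz_2-1-z_2}{2-u(1+z_2)}.$$
For $\zeta_2=e^{ix}$ with $0<|x|\leq\pi$, both $\chi(\cdot,\zeta_2)$ and $\kappa(\zeta_2,\cdot)$ are automorphisms of $\D$ whose zeros lie at distance $\asymp x^2$ from $\T$. Let $t$ and $t'$ be the arguments of $\zeta_1\kappa(\zeta_2,\zeta_3)$ and of $\zeta_3$, measured from these respective zeros. Then $(x,t,t')\in[-\pi,\pi]^3$ are measure-preserving coordinates on $\T^3$. With $a=x^2+|t|$ and $b=x^2+|t'|$,
$$|\partial_1\varphi|\asymp\frac{x^2}{a^2},\qquad|\partial_{z_3}\kappa|\asymp\frac{x^2}{b^2},\qquad|\partial_3\varphi|=|\partial_1\varphi|\,|\partial_{z_3}\kappa|.$$

\subsection{Nonnegative exponents}
Let $\va=(\alpha_1,0,\alpha_3)$ with $\alpha_1,\alpha_3\geq0$. For fixed small $x$, the integral in (ii) is comparable to the sum of
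$$ab\,(1+x^2a^{-2})^{\alpha_1}(1+x^4a^{-2}b^{-2})^{\alpha_3}$$
over dyadic $a,b\in[x^2,1]$. This expression is logarithmically convex in $(\log a,\log b)$. So, up to a factor $\log^2(1/|x|)$, the sum is governed by the four corner values $1$, $x^2$, $|x|^{2-2\alpha_1}$ and $|x|^{4-2\alpha_1-4\alpha_3}$. Theorem \ref{Main} gives
$$\varphi\in\DD_{(\alpha_1,0,\alpha_3)}(\D^3)\iff\alpha_1<\frac32\quad\text{and}\quad\alpha_1+2\alpha_3<\frac52.$$
In contrast with the bidisc, membership is not decided by the sum of the exponents. The region is also strictly larger than the triangle obtained from the integrability of $\partial_1\varphi$ and $\partial_3\varphi$ separately.

\subsection{A negative exponent}
Let $\va=(-2,0,2)$, and write $\chi(u,\zeta_2)=\sum_kc_k(\zeta_2)u^k$. Then
$$\sum_{k\geq1}|c_k|^2=1-|c_0|^2\asymp x^2,\qquad\int_\T|\partial_{z_3}\kappa|^2\,|d\zeta_3|\asymp x^{-2}.$$
The coefficient of $z_1^k$ in $\varphi$ is $c_k\kappa^k$, so
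$$\|\varphi\|_{\va}^2\lesssim1+\sum_{k\geq1}\frac{k^2}{(k+1)^2}\int_{\T^2}|c_k|^2|\partial_{z_3}\kappa|^2<\infty.$$
On the other hand, if $|t|\leq|x|\leq1$ and $|t'|\leq x^2$, then $|\partial_1\varphi|\gtrsim1$. There the integrand in (ii) is $\gtrsim|\partial_{z_3}\kappa|^2\asymp x^{-4}$. Its integral is therefore at least a positive multiple of $\int_0^1x^3x^{-4}\,dx=\infty$. So (i) holds and (ii) fails, and Theorem \ref{Main} does not extend to all $\va\in\R^3$.

\end{document}
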